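\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SM}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Third-order modular differential equations]{Third-order modular
differential equations on $\SL(2,\Z)$:\\ a short proof of the
Chen--Lin--Yang theorem}
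\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lin and Yang proved that, for a third-order modular differential
equation on $\SL(2,\Z)$ with integral exponent differences and apparent
singularities, the local exponents at $\ii$ decide between two cases. Either
the Bol representation is irreducible and the equation comes from a
quasimodular form, or it is trivial and all solutions come from modular forms.
We give a short, self-contained proof. In the first case $S+1$ has rank one,
so the orbit of any nonzero $T$-fixed vector under $ST$ is a basis, and a
single trace determines the representation. We also shorten the proof of the
converse, correct the assertion about the depth, and show that one hypothesis
can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Consider, on the upper half plane $\HH$, the equation
\begin{equation}\label{ode}
y'''+Q_2(z)y'+Q_3(z)y=0,
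\end{equation}
and let $\Gamma\subset\SL(2,\mathbb R)$ be commensurable with $\SL(2,\Z)$.
Following Chen, Lin and Yang \cite{CLY}, we call \eqref{ode} a \emph{modular
ordinary differential equation} (MODE) on $\Gamma$ when $Q:=Q_2$ and
$P:=Q_3-\frac12Q_2'$ are meromorphic modular forms of weights $4$ and $6$. For
$\gamma=\SM abcd\in\SL(2,\mathbb R)$ put
$(u|_k\gamma)(z)=(cz+d)^{-k}u(\gamma z)$. If $L_{Q,P}\,y$ denotes the left
side of \eqref{ode}, then Bol's identity
$(y|_{-2}\gamma)'''=y'''|_4\gamma$ \cite{Bol} and the chain rule give
\begin{equation}\label{bol}
(L_{Q,P}\,y)|_4\gamma=L_{Q|_4\gamma,\,P|_6\gamma}\,(y|_{-2}\gamma).
\end{equation}
Thus $\Gamma$ permutes the local solutions of a MODE in weight $-2$, and the
local exponents are constant along $\Gamma$-orbits.

We write $\kappa_s^{(1)},\kappa_s^{(2)},\kappa_s^{(3)}$ for the exponents at
$s$. At a point of $\HH$ their sum is $3$, and at an ordinary point they are
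$0,1,2$. At a cusp, moved to $\infty$ and of width $N$, they are computed in
the variable $q_N=e^{2\pi\ii z/N}$ and their sum is $0$. The hypotheses of
\cite{CLY} are as follows.
\begin{itemize}
\item[(H1)] All singularities, in $\HH$ and at the cusps, are regular.
\item[(H2)] At each $s\in\HH$ no solution contains a logarithm, the exponents
$\kappa_s^{(1)}<\kappa_s^{(2)}<\kappa_s^{(3)}$ differ by integers, and
$\kappa_s^{(1)}\in\frac13\Z_{\le0}$.
\item[(H3)] At each cusp $s$ the exponents
$\kappa_s^{(1)}\le\kappa_s^{(2)}\le\kappa_s^{(3)}$ differ by integers, and
$\kappa_s^{(1)}\in\frac13\Z_{\le0}$.
\end{itemize}

The quasimodular forms of Kaneko and Zagier \cite{KZ} supply examples. Fix a
function $\phi$, holomorphic on $\HH$ and at the cusps, and a constant
$\alpha\ne0$ such that
\begin{equation}\label{phi}
\phi(\gamma z)=(cz+d)^2\phi(z)+\alpha c(cz+d),\qquad\gamma\in\Gamma.
\end{equation}
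For $\SL(2,\Z)$ we take $\phi=E_2$ and $\alpha=6/(\pi\ii)$. A
\emph{quasimodular form} of weight $k$ and depth at most $2$, with a character
$\chi$ of finite order, is a sum $f=f_0+f_1\phi+f_2\phi^2$ in which $f_n$ is a
holomorphic modular form of weight $k-2n$ with character $\chi$. Put
\begin{equation}\label{h}
h_1=z^2f+\alpha z(f_1+2f_2\phi)+\alpha^2f_2,\qquad
h_2=2zf+\alpha(f_1+2f_2\phi),\qquad h_3=f,
\end{equation}
and let $W_f$ be the Wronskian of $h_1,h_2,h_3$, as in Pellarin \cite{Pel}.
Let $\rho=(-1+\sqrt3\,\ii)/2$.

\begin{Theorem}[{\cite[Theorem 1.1]{CLY}}]\label{thmA}
If $f\ne0$, then the functions $h_j/\sqrt[3]{W_f}$ form a basis of solutions
of a unique equation \eqref{ode}. It is a MODE on $\Gamma$ and satisfies
{\rm(H1)--(H3)}. When $\Gamma=\SL(2,\Z)$, its exponents at $\rho$ are
integers, and
\begin{align}
\{3\kappa_\ii^{(1)},3\kappa_\ii^{(2)},3\kappa_\ii^{(3)}\}
 &\equiv\{0,0,1\}\pmod2,\label{Ci}\\
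\{\kappa_\rho^{(1)},\kappa_\rho^{(2)},\kappa_\rho^{(3)}\}
 &\equiv\{0,1,2\}\pmod3.\label{Crho}
\end{align}
\end{Theorem}

The main result of \cite{CLY} goes in the opposite direction. Take a MODE on
$\SL(2,\Z)$ with (H1)--(H3) and $\kappa_\rho^{(1)}\in\Z$. Let $z_1,\dots,z_m$
represent the orbits of its non-elliptic singular points in $\HH$. With
$t_j=E_4(z_j)^3/E_6(z_j)^2$, set
\begin{align}
F&=\Delta^{-\kappa_\infty^{(1)}}E_4^{-\kappa_\rho^{(1)}}
 E_6^{-\kappa_\ii^{(1)}}\prod_{j=1}^m(E_4^3-t_jE_6^2)^{-\kappa_{z_j}^{(1)}},
 \label{F}\\
\ell&=-2-12\kappa_\infty^{(1)}-4\kappa_\rho^{(1)}-6\kappa_\ii^{(1)}
 -12\sum_{j=1}^m\kappa_{z_j}^{(1)}.\label{ell}
\end{align}
Then $\ell$ is an even integer. The products $\hat y=Fy$, with $y$ a solution,
form a space of holomorphic functions on $\HH$ on which $\SL(2,\Z)$ acts by
$|_\ell$ (Lemma~\ref{space}). The matrices of this action define the
\emph{Bol representation} $\hat\rho$, a notion that originates in the work of
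Lin and Yang \cite{LY} on second-order equations. Let
$y_+=q^{\kappa_\infty^{(3)}}(1+c_1q+\cdots)$, where $q=e^{2\pi\ii z}$, be the
Frobenius solution for the largest exponent at $\infty$. The integers
$3\kappa_\ii^{(j)}$ add up to $9$, so either \eqref{Ci} holds or all three are
odd.

\begin{Theorem}[{\cite[Theorems 1.3 and 1.4]{CLY}}]\label{main}
Let \eqref{ode} be a MODE on $\SL(2,\Z)$ with {\rm(H1)--(H3)} and
$\kappa_\rho^{(1)}\in\Z$.
\begin{enumerate}
\item If \eqref{Ci} holds, then $\hat\rho$ is the symmetric square of the
standard representation and is irreducible. The function $f=\hat y_+$ is a
quasimodular form of weight $\ell+2$ and depth at most $2$, and the functions
\eqref{h} form a basis of the space of all $\hat y$.
\item If all $3\kappa_\ii^{(j)}$ are odd, then $\hat\rho$ is trivial,
$12\mid\ell$, and every $\hat y$ is a holomorphic modular form of weight
$\ell$.
\end{enumerate}
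In particular, \eqref{Ci} is necessary and sufficient for the irreducibility
of $\hat\rho$.
\end{Theorem}

\begin{Corollary}[{\cite[Corollary 1.5]{CLY}}]\label{cor}
For such a MODE, \eqref{Ci} is equivalent to \eqref{Crho}.
\end{Corollary}

\begin{Remark}
Part (1) is stated in \cite{CLY} with the words ``depth $2$'', which have to
be read as ``depth at most $2$''. The proof there shows that $f_2$ is modular,
not that it is nonzero, and depths $0$ and $1$ do occur
(Example~\ref{depth}).
\end{Remark}

The proof of (1) in \cite[Section 3]{CLY} first shows that the cusp is
maximally unipotent. That step uses the valence formula, the Beukers--Heckman
irreducibility criterion, Levelt's theorem, and a case analysis of invariant
subspaces. A classification of the logarithmic Frobenius solutions and two more
arguments by contradiction then show that $\hat y_+$ and two of its transforms
are independent. Another route, indicated in \cite[Remark 3.12]{CLY}, obtains
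the irreducibility criterion from the classification results of Tuba and Wenzl
\cite{TW} and Westbury \cite{West}.

We need none of these tools. We keep the three functions used in \cite{CLY},
but obtain their independence directly from the fact that the involution
$z\mapsto-1/z$ fixes only a line in the representation (Lemma~\ref{key}). One
trace then identifies the representation. Maximal unipotence becomes a
consequence, and no eigenvalue computation at $\rho$ is needed for (1).

What is new here is this argument, and not the classification it yields, for
which see also \cite{TW,Del}. Rigidity forced by a map of rank one is familiar
from Levelt's theorem on hypergeometric groups \cite{BH}. Our two auxiliary
lemmas are known, and we include their brief proofs. Lemma~\ref{dict} is a form
of the correspondence between quasimodular forms and symmetric powers, which
goes back to Kuga and Shimura \cite{KS} and is developed in \cite{CL,Zem} and
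\cite[Proposition 3.2]{Gr}. Lemma~\ref{eig} is a version of
\cite[Lemma 3.10]{CLY}.

Section~\ref{sec2} contains these two lemmas and the proof of
Theorem~\ref{thmA}. Section~\ref{sec3} proves Theorem~\ref{main} and
Corollary~\ref{cor}, without using Theorem~\ref{thmA}. In Section~\ref{sec4}
we give the examples of lower depth and show that the hypothesis
$\kappa_\rho^{(1)}\in\Z$ is automatic.

\section{Quasimodular forms and the MODEs attached to them}\label{sec2}

From the local theory of differential equations we use only the following
textbook facts \cite{Hille}. Suppose that $x=0$ is a regular singular point
whose exponents $\kappa^{(1)}\le\kappa^{(2)}\le\kappa^{(3)}$ differ by
integers. Then every solution has the form
\begin{equation}\label{frob}
x^\beta\bigl(u_0(x)+u_1(x)\log x+u_2(x)\log^2x\bigr),\qquad
u_n\text{ holomorphic at }0,
\end{equation}
with $\beta=\kappa^{(1)}$, and one solution is
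$x^{\kappa^{(3)}}(1+c_1x+\cdots)$. If no logarithm occurs, the exponents are
the orders of the nonzero solutions. Conversely, by Fuchs' criterion, if all
solutions have the form \eqref{frob} with the same $\beta$, then $0$ is at
worst a regular singular point and its exponents lie in $\beta+\Z$.

Throughout, $S=\SM0{-1}10$, $T=\SM1101$ and $R=ST=\SM0{-1}11$. In $\PSL(2,\Z)$
we have $S^2=R^3=1$ and $T=SR$. Let $\PP$ be the space of polynomials in $X$
of degree at most $2$, with the right action
$p|\gamma=(cX+d)^2p(\gamma X)$. This is the symmetric square of the standard
representation. On $\PP$, the involution $S$ has eigenvalues $1,-1,-1$, and
parabolic elements are unipotent. The element $R$ permutes the basis
$X^2,\,1,\,(X+1)^2$ cyclically, so it has three distinct eigenvalues.

\subsection{Two lemmas}

\begin{Lemma}\label{dict}
With the notation \eqref{h}, the formulas
\[
\Phi(X^2)=h_1,\qquad\Phi(2X)=h_2,\qquad\Phi(1)=h_3=f_0+f_1\phi+f_2\phi^2
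\]
define a bijection between triples $(f_0,f_1,f_2)$ of holomorphic functions on
$\HH$ and linear maps $\Phi$ from $\PP$ to the holomorphic functions on $\HH$.
Each $f_n$ is a linear combination of the $h_j$ with coefficients in
$\C[z,\phi]$. For $\gamma\in\Gamma$,
\begin{equation}\label{equiv}
\Phi(p)|_{k-2}\gamma=\chi(\gamma)\,\Phi(p|\gamma)\quad\text{for all }p\in\PP
\end{equation}
if and only if $f_n|_{k-2n}\gamma=\chi(\gamma)f_n$ for $n=0,1,2$.
\end{Lemma}

\begin{proof}
For $z\in\HH$ let $A_z=(X-z)/\alpha$ and $B_z=1-\phi(z)A_z$, so that
\[
1=B_z+\phi(z)A_z,\qquad X=zB_z+(z\phi(z)+\alpha)A_z.
\]
Then $e_{0,z}=B_z^2$, $e_{1,z}=2A_zB_z$, $e_{2,z}=A_z^2$ is a basis of $\PP$.
Expanding $X^2$, $2X$ and $1$ in this basis shows that the three formulas are
equivalent to $f_n(z)=\Phi(e_{n,z})(z)$ for $n=0,1,2$. This proves the first
two assertions.

Put $J=cz+d$. From $\gamma X-\gamma z=(X-z)/(J(cX+d))$ and \eqref{phi} we get
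\[
(cX+d)A_{\gamma z}(\gamma X)=J^{-1}A_z,\qquad
(cX+d)B_{\gamma z}(\gamma X)=JB_z.
\]
Hence $e_{n,\gamma z}|\gamma=J^{2-2n}e_{n,z}$. It suffices to test
\eqref{equiv} at the point $z$ on the basis $p=e_{n,\gamma z}$, where it reads
$J^{2-k}f_n(\gamma z)=\chi(\gamma)J^{2-2n}f_n(z)$.
\end{proof}

\begin{Lemma}\label{eig}
Let $V$ be a three-dimensional space of holomorphic functions on $\HH$, and
let $n_1<n_2<n_3$ be the orders of its nonzero elements at $z_0$. If $\gamma$
fixes $z_0$ and $|_\ell\gamma$ preserves $V$, then its eigenvalues on $V$ are
$(cz_0+d)^{-\ell-2n_j}$. In particular, they are
\[
\ii^{-\ell}(-1)^{n_j}\ \text{ for }(\gamma,z_0)=(S,\ii),\qquad
e^{-\pi\ii\ell/3}e^{-2\pi\ii n_j/3}\ \text{ for }(\gamma,z_0)=(R,\rho).
\]
\end{Lemma}

\begin{proof}
Since $\gamma'(z_0)=(cz_0+d)^{-2}$, the operator multiplies the leading Taylor
coefficient of a function of order $n$ by $(cz_0+d)^{-\ell-2n}$. In a basis
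with orders $n_1,n_2,n_3$ it is therefore triangular, with the stated
diagonal.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Let $\Phi$ be the map attached to $f$ by Lemma~\ref{dict}, and put
$V=\Phi(\PP)$. The kernel of $\Phi$ is stable under a nontrivial translation.
If it were nonzero, taking differences would show that it contains $1$, whereas
$\Phi(1)=f\ne0$. So $\dim V=3$ and $W:=W_f\not\equiv0$.

The functions $h_j/\sqrt[3]W$ have Wronskian $1$. They therefore solve a
unique equation \eqref{ode}, whose coefficients are meromorphic on $\HH$. By
the chain rule, the Wronskian of the $h_j|_{k-2}\gamma$ is $W|_{3k}\gamma$.
For $\gamma\in\Gamma$ this is a constant multiple of $W$, because
$V|_{k-2}\gamma=V$. Hence the solution space $W^{-1/3}V$ is stable under
$|_{-2}\gamma$. By \eqref{bol} and uniqueness, $Q|_4\gamma=Q$ and
$P|_6\gamma=P$.

Let $z_0\in\HH$, and let $n_1<n_2<n_3$ be the orders of $V$ at $z_0$. Every
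solution is $(z-z_0)^{-\frac13\ord_{z_0}W}$ times a holomorphic function. So
$z_0$ is at worst a regular singularity, without logarithms, and the exponents
are $n_j-\frac13\ord_{z_0}W$. As their sum is $3$,
\begin{equation}\label{kap}
\kappa_{z_0}^{(j)}=n_j+1-\tfrac13(n_1+n_2+n_3).
\end{equation}
Since $n_1+n_2+n_3\ge3n_1+3$, this gives (H2).

Next consider a cusp $\sigma\infty$ of width $N$, with $\sigma\in\SL(2,\Z)$.
By \eqref{equiv}, the translation $z\mapsto z+N$ acts on $V|_{k-2}\sigma$ as a
unipotent map times a root of unity $e^{2\pi\ii\beta}$; we choose $\beta\le0$.
Each element of this space is thus $q_N^\beta(u_0+zu_1+z^2u_2)$, with $u_n$ of
period $N$. By \eqref{h}, these elements grow at most polynomially in vertical
strips as $\operatorname{Im}z\to\infty$. Taking differences, we see that the
$u_n$ do too, so they are holomorphic at $q_N=0$. The Wronskian $W|_{3k}\sigma$
also has polynomial growth, and the translation multiplies it by
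$e^{6\pi\ii\beta}$. It is therefore a power of $q_N$ times a function
holomorphic and nonzero at $q_N=0$. So all solutions have the form
\eqref{frob} in $x=q_N$, with a common power of $x$. By Fuchs' criterion, the
cusp is a regular singularity (that is, $Q$ and $P$ are holomorphic there) and
its exponents differ by integers. Their sum is $0$, which gives (H3). Thus
\eqref{ode} is a MODE with (H1)--(H3).

Finally let $\Gamma=\SL(2,\Z)$. Up to scalars, $S$ and $R$ act on $V$ as they
do on $\PP$, so they have two and three distinct eigenvalues, respectively. By
Lemma~\ref{eig}, the $n_j$ at $\ii$ do not all have the same parity. Nor then
do the $3\kappa_\ii^{(j)}$, whose sum is $9$, and \eqref{Ci} follows. At
$\rho$ the $n_j$ are distinct modulo $3$, so their sum is divisible by $3$.
Now \eqref{kap} shows that the $\kappa_\rho^{(j)}$ are integers satisfying
\eqref{Crho}. \qed

\section{The Bol representation of a MODE on $\SL(2,\Z)$}\label{sec3}

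\subsection{A basis from one fixed vector}

\begin{Lemma}\label{key}
Let $\PSL(2,\Z)$ act linearly, on the right, on a three-dimensional complex
vector space $V$. Suppose that $T$ is unipotent and that $S$ has eigenvalues
$1,-1,-1$. Then $V$ is irreducible, and for each $T$-fixed vector $f\ne0$
there is an equivariant isomorphism $\Phi\colon\PP\to V$ with $\Phi(1)=f$.
\end{Lemma}

\begin{proof}
Put $g=f|S$ and $h=g|T$. The relations $SR=T$, $R=ST$ and $R^3=1$ give
\[
g|R=f,\qquad f|R=h,\qquad h|R=g.
\]
As $R^3=1$, the number $-1$ is not an eigenvalue of $R$. In particular
$f+g\ne0$. The map $S+1$ has rank one, so its image is spanned by $f+g$:
\begin{equation}\label{rank}
v|S\in-v+\C(f+g)\qquad\text{for all }v\in V.
\end{equation}
Hence the span $U$ of $f,g,h$ is stable under $S$ as well as $R$. On $V/U$ we
have $S=-1$, so $R=-T$ there. If $V/U$ were nonzero, $R$ would have the
eigenvalue $-1$. Therefore $f,g,h$ is a basis of $V$. Since every nonzero
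invariant subspace contains a nonzero $T$-fixed vector, $V$ is irreducible.

By \eqref{rank}, $h|S=-h+\lambda(f+g)$ for some $\lambda\in\C$. Applying $R$,
we find the action of $T=SR$:
\[
f|T=f,\qquad g|T=h,\qquad h|T=-g+\lambda(h+f).
\]
So $3=\operatorname{tr}T=1+\lambda$, and $\lambda=2$. The matrices of the
generators $R$ and $T$ in the basis $f,g,h$ are thus the same for all pairs
$(V,f)$ satisfying the hypotheses. One such pair is $(\PP,1)$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Assume the hypotheses of Theorem~\ref{main}, and let $V$ be the space of all
$\hat y=Fy$. We begin with what the choice of $F$ provides.

\begin{Lemma}\label{space}
The elements of $V$ are holomorphic on $\HH$, and their orders at $z_0\in\HH$
are $n_j=\kappa_{z_0}^{(j)}-\kappa_{z_0}^{(1)}$. Near $\infty$ they have the
form
\begin{equation}\label{cusp}
u_0(q)+zu_1(q)+z^2u_2(q),\qquad u_n\text{ holomorphic at }q=0.
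\end{equation}
The group $\PSL(2,\Z)$ acts on $V$ by $|_\ell$. The element $T$ is unipotent
and fixes $\hat y_+$.
\end{Lemma}

\begin{proof}
By \eqref{F}, $F^3$ is a modular form of weight $3(\ell+2)$ with order
$-3\kappa_s^{(1)}$ at every $s\in\HH\cup\{\infty\}$. Together with
\eqref{frob} and (H1)--(H3), this gives the local assertions. Each $\hat y$ is
then single-valued because $\HH$ is simply connected. Locally,
$F|_{\ell+2}\gamma$ is a constant multiple of $F$, and $y|_{-2}\gamma$ is a
solution by \eqref{bol}. Hence $\hat y|_\ell\gamma\in V$. The matrix $-I$ acts
trivially since $\ell$ is even. Finally, $(T-1)^3$ annihilates \eqref{cusp},
and $\hat y_+$ is a power series in $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{ell}, $\ell/2\equiv1+3\kappa_\ii^{(1)}\pmod 2$. At $\ii$ we also
have $n_j\equiv3n_j=3\kappa_\ii^{(j)}-3\kappa_\ii^{(1)}\pmod2$. So
Lemma~\ref{eig} shows that the eigenvalues of $S$ on $V$ are
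\[
(-1)^{\ell/2+n_j}=-(-1)^{3\kappa_\ii^{(j)}},\qquad j=1,2,3.
\]

(1) Under \eqref{Ci} these are $1,-1,-1$. By Lemma~\ref{key}, $V$ is
irreducible and there is an equivariant isomorphism $\Phi\colon\PP\to V$ with
$\Phi(1)=\hat y_+$. Lemma~\ref{dict}, with $k=\ell+2$ and $\chi=1$, gives
\[
\hat y_+=f_0+f_1E_2+f_2E_2^2,
\]
where $f_n$ is holomorphic on $\HH$ and invariant in weight $\ell+2-2n$. It
also shows that $h_1,h_2,h_3$ is a basis of $V$. Each $f_n$ is periodic, and it
has polynomial growth at $\infty$, being a $\C[z,E_2]$-linear combination of
functions \eqref{cusp}. Hence it is holomorphic at $q=0$.

(2) If all $3\kappa_\ii^{(j)}$ are odd, the involution $S$ has only the
eigenvalue $1$, so it is the identity. Then $T=R$ is unipotent of finite order,
so it is the identity as well. Thus every $\hat y$ is invariant in weight
$\ell$, and it is holomorphic at $\infty$ by \eqref{cusp}. Since $n_1=0$ at
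both $\ii$ and $\rho$, Lemma~\ref{eig} yields
$\ii^{-\ell}=e^{-\pi\ii\ell/3}=1$, that is, $12\mid\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma~\ref{eig}, \eqref{Crho} says that $R$ has three distinct eigenvalues
on $V$. This is true in case (1), where $V\cong\PP$, and false in case (2).
\end{proof}

\section{The depth and the hypothesis at $\rho$}\label{sec4}

\begin{Example}\label{depth}
The equation $y'''=0$ has exponents $0,1,2$ throughout $\HH$ and $0,0,0$ at
$\infty$. It falls under Theorem~\ref{main}(1) with $F=1$ and $\ell=-2$, and
$\hat y_+=1$ has depth $0$.

For depth $1$, apply Theorem~\ref{thmA} to $f=E_2$. The resulting MODE again
falls under Theorem~\ref{main}(1). As $\SL(2,\Z)$ acts on $\PP$ with
determinant $1$, the Wronskian $W_f$ is a nonzero modular form of weight $6$,
hence a multiple of $E_6$. Since $h_2-2zh_3=\alpha$, the $h_j$ have no common
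zero, so $\kappa_{z_0}^{(1)}=-\frac13\ord_{z_0}E_6$ for all $z_0\in\HH$. The
only solutions free of logarithms at $\infty$ are the multiples of
$E_2E_6^{-1/3}$. Thus $y_+=E_2E_6^{-1/3}$ and $\kappa_\infty^{(3)}=0$, which
forces $\kappa_\infty^{(1)}=0$. We obtain $F=E_6^{1/3}$, $\ell=0$ and
$\hat y_+=E_2$.
\end{Example}

\begin{Proposition}
Every MODE on $\SL(2,\Z)$ with {\rm(H1)--(H3)} has $\kappa_\rho^{(1)}\in\Z$.
So Theorem~\ref{main} and Corollary~\ref{cor} hold under {\rm(H1)--(H3)}
alone.
\end{Proposition}

\begin{proof}
Write $\kappa=\kappa_\rho^{(1)}\in\frac13\Z$. Replace $F$ by
$F\Delta^{\kappa/3}$ and $\ell$ by the even integer $\ell+4\kappa$. The ninth
power of the new $F$ is a meromorphic modular form, and $\Delta$ has no zero in
$\HH$. As in Lemma~\ref{space}, we get a three-dimensional representation of
$\PSL(2,\Z)$, in which $T$ now has the single eigenvalue
$\mu=e^{2\pi\ii\kappa/3}$.

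Both $S$ and $R$ are diagonalizable, and $S$ has an eigenspace of dimension at
least $2$. If $R$ has one too, they share an eigenvector, and $T=SR$ gives
$\mu^6=1$. Otherwise the eigenvalues of $R$ are the three cube roots of unity,
so $\det R=1$ and $\mu^3=\det T=\det S=\pm1$. In either case $\mu^6=1$, which
means $2\kappa\in\Z$. Since also $3\kappa\in\Z$, we conclude that
$\kappa\in\Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} Beukers F., Heckman G., Monodromy for the hypergeometric function
${}_nF_{n-1}$, \emph{Invent. Math.} \textbf{95} (1989), 325--354.

\bibitem{Bol} Bol G., Invarianten linearer Differentialgleichungen,
\emph{Abh. Math. Sem. Univ. Hamburg} \textbf{16} (1949), 1--28.

\bibitem{CLY} Chen Z., Lin C.-S., Yang Y., Modular ordinary differential
equations on $\SL(2,\Z)$ of third order and applications, \emph{SIGMA}
\textbf{18} (2022), 013, 50 pages, arXiv:2106.12438.

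\bibitem{CL} Choie Y., Lee M.H., Symmetric tensor representations,
quasimodular forms, and weak Jacobi forms, arXiv:1007.4590.

\bibitem{Del} Deloro A., Symmetric powers of $\mathrm{Nat}\,\SL(2,\mathbb K)$,
\url{https://webusers.imj-prg.fr/~adrien.deloro/papers/DSymmetric2-preprint.pdf}.

\bibitem{Gr} Grabner P.J., Quasimodular forms as solutions of modular
differential equations, arXiv:2002.02736.

\bibitem{Hille} Hille E., \emph{Ordinary differential equations in the complex
domain}, Wiley, New York, 1976.

\bibitem{KZ} Kaneko M., Zagier D., A generalized Jacobi theta function and
quasimodular forms, in \emph{The moduli space of curves}, Progr. Math.,
Vol.~129, Birkh\"auser, Boston, 1995, 165--172.

\bibitem{KS} Kuga M., Shimura G., On vector differential forms attached to
automorphic forms, \emph{J. Math. Soc. Japan} \textbf{12} (1960), 258--270.

\bibitem{LY} Lin C.-S., Yang Y., Quasimodular forms and modular differential
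equations which are not apparent at cusps:~I, arXiv:2103.04890.

\bibitem{Pel} Pellarin F., On extremal quasi-modular forms after Kaneko and
Koike (with an appendix by G.~Nebe), \emph{Kyushu J. Math.} \textbf{74}
(2020), 401--413.

\bibitem{TW} Tuba I., Wenzl H., Representations of the braid group $B_3$ and
of $\SL(2,\Z)$, \emph{Pacific J. Math.} \textbf{197} (2001), 491--510,
arXiv:math/9912013.

\bibitem{West} Westbury B., On the character varieties of the modular group,
preprint, University of Nottingham, 1995 (cited after \cite{CLY}).

\bibitem{Zem} Zemel S., On quasi-modular forms, almost holomorphic modular
forms, and the vector-valued modular forms of Shimura, arXiv:1307.1997.

\end{thebibliography}

\end{document}
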